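\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{oprob}[thm]{Open Problem}

\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathrm{B}\Sigma_{#1}}
\newcommand{\CS}[1]{\mathrm{C}\Sigma_{#1}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Minimal degrees and $\Sigma_2$ induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Yates showed that every nonrecursive r.e.\ set computes a set of minimal
Turing degree. This paper determines how much induction that theorem needs.
Over $\Sigma_2$ collection it is equivalent to $\Sigma_2$ induction.
In every model of $\BS2$ in which $\IS2$ fails, there is a nonrecursive
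r.e.\ set below which the Turing degrees, r.e.\ or not, are dense.
Both results remain true when $\BS2$ is weakened to $\IS1$ together with
the $\Sigma_2$ cardinality scheme. It cannot be weakened to $\IS1$ alone:
Yates's theorem holds in a model of $\IS1$ in which $\BS2$ fails.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Minimal degrees are among the oldest objects of degree theory. Spector
\cite{Sp56} constructed one below $\mathbf{0}''$ and Sacks \cite{Sa61} one
below $\mathbf{0}'$. Yates \cite{Ya70} showed that there is one below every
nonzero r.e.\ degree. His proof combines permitting with what became known
as the full approximation method \cite{Ep75}.

Reverse recursion theory measures such theorems by the induction needed to
prove them. The scale is the hierarchy $\IS1,\BS2,\IS2,\ldots$ of induction
and collection schemes, which Paris and Kirby \cite{PK78} showed to be strict.
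Many theorems on r.e.\ degrees have been placed on this scale. The Sacks
splitting theorem is provable in $\IS1$ \cite{My89}; see \cite{LPS26} for
recent work on Robinson's refinement of it. The density theorem is provable
in $\BS2$ \cite{GMS96}. The existence of maximal sets and the existence of
minimal pairs are each equivalent to $\IS2$ over $\BS2$ \cite{CY98,CQSY01}.

Much less is known about minimal degrees, and the minimal degree problem is
one of the standing questions of the area \cite{Ch99}. Chong and Mourad
\cite{CM90} found minimal degrees among the degrees of definable cuts in
certain models. Such sets have no classical counterpart, and they do not tell
what the classical theorems require.

The present work answers the question for Yates's theorem. The result is
stated with the cardinality scheme $\CS2$ \cite{SS95}, which says that there
is no $\Sigma_2$ injection from the universe into a bounded set. This scheme
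follows from $\BS2$ and is strictly weaker than it over $\IS1$ \cite{BCWWY21}.

\begin{thm}\label{th:main}
In every model of $\IS1+\CS2$, and so in every model of $\BS2$, the following
are equivalent:
\begin{enumerate}
\item[(a)] $\IS2$;
\item[(b)] every nonrecursive r.e.\ set computes a set of minimal degree;
\item[(c)] there is no nonrecursive r.e.\ set $A$ such that the Turing
  degrees below $A$ are dense.
\end{enumerate}
\end{thm}

\noindent
Here the degrees below $A$ are \emph{dense} iff for all $D<_T G\leq_T A$ there
is a $B$ with $D<_T B<_T G$. The sets $D,G,B$ need not be r.e.
In particular, Yates's theorem is not provable in $\BS2$. The failure concerns
the cone below one r.e.\ set; it is not claimed that these models have no
minimal degree at all. Section~\ref{se:base} shows that $\CS2$ cannot be
omitted from the theorem.

The main work is the implication from (c) to (a). When $\IS2$ fails, there
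is a nonrecursive r.e.\ set $A$ such that every set below $A$ can be
approximated with at most $b$ changes on each initial segment, where $b$ is
one fixed nonstandard number. For standard $b$ such sets are recursive by an
argument of Chaitin \cite{Ch76}. Simpson and Yokoyama \cite{SY21} showed that
a form of Chaitin's lemma is equivalent to $\Sigma_2$ induction, and this is
the closest earlier result. It then has to be shown that no set $G$ with such
an approximation is minimal. Lachlan's well-known argument for $n$-r.e.\ sets
is an induction on the number of changes, and that induction is not available.
Instead, $G$ is shown to compute many nonrecursive sets whose approximations
are, at each stage, nearly all correct. If each of them computed $G$, then a
majority vote would compute $G$, much as in Trakhtenbrot's theorem on
frequency computations \cite{Tr63}.

Throughout, $M$ is a model of $\IS1$, which includes the axioms $P^-$.
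A set is r.e.\ iff it is $\Sigma_1$ over $M$ with parameters, recursive iff it
is $\Delta_1$, and $M$-finite iff it is coded in $M$. Strings are $M$-finite
binary strings. A set $X$ is \emph{regular} iff every $X\res n$ is $M$-finite,
and \emph{hyperregular} iff $(M,X)$ satisfies $\Sigma_1$ induction.
The following consequences of $\IS1$ are used freely, also relative to
hyperregular sets.
\begin{itemize}
\item A bounded $\Sigma_1$ set is $M$-finite, and its members have witnesses
  below a common bound. In particular, r.e.\ sets are regular.
\item Nonempty $\Sigma_1$ and $\Pi_1$ sets have least elements.
\item A recursive event which happens at most $h$ times, for some $h\in M$,
  does not happen after some stage.
\end{itemize}

One writes $Y\leq_T X$ iff the $M$-finite subsets of $Y$ and those of its
complement can be enumerated from $M$-finite positive and negative information
about $X$. Pointwise reducibility asks this only for singletons. If $X$ is
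hyperregular, both reducibilities say that $Y$ is $\Delta_1$ over $(M,X)$, and
then $Y$ is hyperregular too. Thus the choice of reducibility does not matter
below a hyperregular set.

Let $\Phi_e$ be a uniformly recursive list of total monotone maps from strings
to strings, and put $\Phi_e^X=\bigcup_n\Phi_e(X\res n)$. The list is chosen so
that, for hyperregular $X$, the sets $Y\leq_T X$ are exactly the total
$\Phi_e^X$. Let $W_i$ be the $i$-th r.e.\ set of numbers and $V_z$ the $z$-th
r.e.\ set of strings. It is assumed that $V_{z,s}$ is empty for $z\geq s$ and
contains only strings of length at most $s$. The jump $X'$ is the set of all
$z$ such that some prefix of $X$ is in $V_z$.

\begin{defi}
Let $A$ be an r.e.\ set with a given enumeration. A number $z$ \emph{has a
computation} at stage $s$ iff some prefix of $A_s$ is in $V_{z,s}$. Its
\emph{use} is then the length of the shortest such prefix. It is
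\emph{injured} at stage $s+1$ iff a number below this use enters $A$ at that
stage.
\end{defi}

\begin{prop}\label{pr:settle}
Suppose that $h$ is recursive and every $z$ is injured at most $h(z)$ times.
Then for every $n$ there is a $t$ such that, at all stages $s\geq t$, the
$z<n$ having a computation are exactly those in $A'$, and their uses are at
most $t$. Furthermore, $A$ is hyperregular and the set of initial segments of
$A'$ is $\Sigma_2$.
\end{prop}

\begin{proof}
There is a stage $t_0$ after which no $z<n$ is injured. There is a $t\geq t_0$
by which every $z<n$ that has a computation at some stage from $t_0$ on has
one. These computations are permanent. Conversely, as $A$ is regular, each
$z\in A'$ has a computation at all large stages. This gives the first
statement.

It follows that each $A'\res n$ is $M$-finite. Every $\Sigma_1$ formula over
$(M,A)$ is equivalent to $f(x)\in A'$ for some recursive $f$, so $A$ is
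hyperregular. Finally, a string is an initial segment of $A'$ iff it agrees
with the approximation to $A'$ at all large stages.
\end{proof}

\noindent
For background on fragments of arithmetic see \cite{HP93}, and for recursion
theory in their models see \cite{CLY14,CY00}. Sections~\ref{se:injury} and
\ref{se:dense} construct the dense cone, and Section~\ref{se:yates} proves
Yates's theorem from $\IS2$.

\section{R.e.\ sets and bounded injury}\label{se:injury}

\noindent
In this section and the next, $\IS2$ fails in $M$. Let
$\exists x\,\psi(n,x)$, with $\psi$ a $\Pi_1$ formula, be true at $0$,
preserved under successor and false at $b$. For $n<b$ let $x_n$ be the least
$x$ with $\psi(n,x)$, if there is one.

The numbers $x_n$ are unbounded in $M$. Indeed, if $u$ bounded them, then
below $b$ the formula would be equivalent to $\exists x\leq u\,\psi(n,x)$.
This is $\Pi_1$ by $\BS1$, so $\Pi_1$ induction would give the formula at
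$b-1$ and hence at $b$.

Let $w(n,s)$ be the least $x\leq s$ for which no counterexample to $\psi(n,x)$
has been found by stage $s$, and let $w(n,s)=s$ if there is no such $x$.
If $x_n$ exists, then $w(n,s)\leq x_n$ for all $s$, with equality for all
large $s$.

In the standard model a nonrecursive r.e.\ set can be jump traceable with
arbitrarily slowly growing bounds \cite{FNS08}. The next result shows that in
$M$ the number of injuries can be bounded by a constant.

\begin{thm}\label{th:injury}
There is a nonrecursive r.e.\ set $A$ with an enumeration in which no number
is injured more than $b$ times.
\end{thm}

\begin{proof}
The idea is to build a simple set whose elements carry colours $n<b$, and to
let each colour injure each number at most once. At stage $s+1$, a triple
$(i,n,y)$ is \emph{eligible} iff
\begin{itemize}
\item $n<b$ and $i<w(n,s)$;
\item $W_{i,s}\cap A_s=\emptyset$, $y\in W_{i,s}$ and $y>2i$;
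\item $y$ is at least the use of every $z$ which has a computation at stage
  $s$ and has earlier been injured by an element of colour $n$.
\end{itemize}
If there is an eligible triple, take one with least $i$ and enumerate $y$ into
$A$ with colour $n$. One then says that $i$ acts.

By the last condition no number is injured more than $b$ times, so
Proposition~\ref{pr:settle} applies. Each $i$ acts at most once. Hence $A$ has
at most $x$ elements in $[0,2x]$, and its complement is unbounded.

Assume that the complement of $A$ is $W_i$. Choose $n<b$ such that $x_n$
exists and $x_n>i$. Let $s_0$ be a stage after which no $i'<x_n$ acts.
Colour $n$ is used only when some $i'<x_n$ acts, so every number ever injured
by this colour is below $s_0$. By Proposition~\ref{pr:settle}, the uses of the
numbers below $s_0$ are eventually bounded by some $u$. Take $y\in W_i$ with
$y>\max\{u,2i\}$. Then $(i,n,y)$ is eligible at all large stages, so some
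$i'\leq i$ acts after $s_0$. This is a contradiction, and $A$ is not recursive.
\end{proof}

\begin{defi}
Let $(g_s)$ be a recursive sequence of strings with $|g_s|=s$. A stage $s$ is
an \emph{$x$-change} iff $s>x$ and $g_s\res x\neq g_{s-1}\res x$. The sequence
is a \emph{$b$-approximation} of $G$ iff, for every $x$, there are at most $b$
many $x$-changes and $g_s\res x=G\res x$ for all large $s$.
\end{defi}

\noindent
Note that if $s$ is an $x$-change and $x\leq y<s$, then $s$ is a $y$-change.

\begin{prop}\label{pr:approx}
Let $A$ be as in Theorem~\ref{th:injury}. Every $G\leq_T A$ has a
$b$-approximation.
\end{prop}

\begin{proof}
As $A$ is hyperregular, $G=\Phi_e^A$ for some $e$. Let $z$ be a recursive
function with $V_{z(x)}=\{\sigma:|\Phi_e(\sigma)|\geq x\}$. All $z(x)$ are in
$A'$. By Proposition~\ref{pr:settle} there is a recursive increasing sequence
of stages $t_s$ such that each $z(x)$ with $x\leq s$ has a computation at
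$t_s$. Let $g_s$ consist of the first $s$ bits of $\Phi_e(A_{t_s}\res t_s)$.

The computation of $z(x)$ is eventually permanent, so $g_s\res x=G\res x$ for
all large $s$. If $s$ is an $x$-change, then $z(x)$ is injured at a stage in
$(t_{s-1},t_s]$. Hence there are at most $b$ many $x$-changes.
\end{proof}

\section{Bounded approximations and density}\label{se:dense}

\noindent
A single change of $G$ may affect many values of a set computed from $G$.
The next result shows that $G$ nevertheless computes a function whose
approximation is wrong at only a fixed number of places at any stage, and all
of whose nonzero values are taken on nonrecursive sets. Let $c=(b+1)^{b+1}$.

\begin{thm}\label{th:spread}
Let $G$ be hyperregular with a $b$-approximation, and let $D<_T G$. Then there
are a $G$-recursive function $F\colon M\to M$ and a $D$-recursive sequence of
$M$-finite functions $F_s\colon[0,s]\to M$ such that
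\begin{enumerate}
\item[(i)] for every $x$, $F_s$ agrees with $F$ on $[0,x]$ for all large $s$;
\item[(ii)] for every $s$, there are at most $c$ numbers $x\leq s$ with
  $F_s(x)\neq F(x)$;
\item[(iii)] none of the sets $B_j=\{x:F(x)=j+1\}$, $j\in M$, is recursive
  in $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(g_s)$ be the $b$-approximation. Every prefix $\sigma$ of some $g_s$
receives a permanent label $f(\sigma)$, and one puts
\[
   F_s(x)=f(g_s\res x)\quad\text{and}\quad F(x)=f(G\res x).
\]
Then (i) holds. The idea is that a string seen for the first time copies the
current value at its length, except at one place per stage, which is used for
diagonalisation. Requirement $\langle i,j\rangle$ is $\Phi_i^D\neq B_j$.
It is \emph{met at $x$} iff $\Phi_i^D(x)$ is defined and differs from $B_j(x)$.

\medskip\noindent
{\bf Construction.}
A prefix of $g_s$ is \emph{new at $s$} iff it is not a prefix of any $g_t$
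with $t<s$. The strings new at $s$ are the $g_s\res x$ with
$\ell_s\leq x\leq s$, for some $\ell_s\leq s$. They are labelled at stage $s$.
The default labels are $f(g_s)=0$ and $f(g_s\res x)=F_{s-1}(x)$ for
$\ell_s\leq x<s$.

A requirement $\langle i,j\rangle\leq s$ \emph{needs attention} iff the string
$\tau=\Phi_i(D\res s)$ is longer than $\ell_s$ and, for all $x<\ell_s$,
\[
   \tau(x)=1\iff f(g_s\res x)=j+1.
\]
If some requirement needs attention, then the least one overrides the default
at the single string $g_s\res\ell_s$. It sets the label to $j+1$ if
$\tau(\ell_s)=0$, and to $0$ if $\tau(\ell_s)=1$. The construction is
recursive in $D$, so $F$ is recursive in $G$.

\medskip\noindent
{\bf Verification.}
For $s\geq1$ let $\Delta_s=\{x<s:F_s(x)\neq F_{s-1}(x)\}$. If $x\in\Delta_s$,
then $s$ is an $x$-change. Thus each $x$ belongs to at most $b$ of the sets
$\Delta_s$.

\begin{clm}\label{cl:delta}
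Each $\Delta_s$ has at most $(b+1)^b$ elements.
\end{clm}

\begin{proof}
Let $y=\ell_s-1$, and let $P_s$ be the set of $y$-changes $t<s$. Then
$|P_s|\leq b$. The first step is to show that
\begin{equation}\label{eq:pred}
   \Delta_s\subseteq\{\ell_s\}\cup\bigcup_{t\in P_s}\Delta_t .
\end{equation}
Let $x\in\Delta_s$ with $x\neq\ell_s$. Default labels copy the previous
values, so $x\leq y$. The string $g_s\res y$ is not new, so it is a prefix of
some $g_p$ with $y\leq p<s$. Hence $F_p(x)=F_s(x)\neq F_{s-1}(x)$, and
$x\in\Delta_t$ for some $t$ with $p<t<s$. This $t$ is an $x$-change and
$x\leq y<t$. So $t\in P_s$, which proves \eqref{eq:pred}.

Let $\Delta_s^m$ be the set of those $x\in\Delta_s$ which belong to at most
$m$ of the sets $\Delta_t$ with $t\leq s$. Then $\Delta_s^0=\emptyset$ and
$\Delta_s^b=\Delta_s$. By \eqref{eq:pred},
\[
   \Delta_s^{m+1}\subseteq\{\ell_s\}\cup\bigcup_{t\in P_s}\Delta_t^m .
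\]
As $1+b(b+1)^m\leq(b+1)^{m+1}$, induction on $m$ gives
$\forall s\;|\Delta_s^m|\leq(b+1)^m$. This is a $\Pi_1$ induction relative to
the hyperregular set $D$.
\end{proof}

\noindent
Now (ii) follows. If $x\leq s$ and $F_s(x)\neq F(x)$, then $x\in\Delta_t$ for
some $t>s$, and such a $t$ is an $s$-change. There are at most $b$ many
$s$-changes, so there are at most $b(b+1)^b\leq c$ such $x$.

\begin{clm}
No $B_j$ is recursive in $D$.
\end{clm}

\begin{proof}
Assume that $\Phi_i^D=B_j$, and let $k=\langle i,j\rangle$. Being met is
$\Sigma_1$ relative to $G$. So there is an $x^*$ such that every requirement
$k'<k$ which is met at all is met at a number below $x^*$. Let $s(x)$ be the
stage at which $G\res x$ is new. Let $r(x)$ be the least
$t\geq\max\{x,k,s(x^*)\}$ with $|\Phi_i(D\res t)|>x$. The function $r$ is
total and $D$-recursive.

It is shown next that $s(x)\leq r(x)$ for all $x$. Suppose that
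$s=s(x)>r(x)$. Then $\ell_s\leq x$, and $g_s\res\ell_s$ is a prefix of $G$.
Also $\ell_s>x^*$, because all prefixes of $G\res x^*$ appeared before stage
$s$. The labels along $g_s\res\ell_s$ are the true values of $F$. Therefore
$k$ needs attention, and some $k'\leq k$ chooses the label of
$g_s\res\ell_s$. This choice makes $k'$ met at $\ell_s$. Since $k$ is not met,
$k'<k$, and so $k'$ is met at a number below $x^*$. But then $k'$ did not need
attention at stage $s$, a contradiction.

Thus for every $x$ there is a $t\in[x,r(x)]$ with $g_t\res x=G\res x$.
Now $D$ computes $G$ by the usual argument of Miller and Martin \cite{MM68}.
Given $n$, search for an $x\geq n$ such that $g_t\res n$ is the same for all
$t\in[x,r(x)]$. Every large $x$ has this property, and for any such $x$ the
common value is $G\res n$. This contradicts $D<_T G$.
\end{proof}

\noindent
This proves (iii), and with it Theorem~\ref{th:spread}.
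\end{proof}

\begin{thm}\label{th:dense}
Let $M$ satisfy $\IS1+\CS2+\neg\IS2$. Then there is a nonrecursive r.e.\ set
$A$ such that the Turing degrees below $A$ are dense.
\end{thm}

\begin{proof}
Take $A$ from Theorem~\ref{th:injury} and let $D<_T G\leq_T A$. All these sets
are hyperregular. By Proposition~\ref{pr:approx}, Theorem~\ref{th:spread}
applies and gives sets $B_j$ with $D<_T D\oplus B_j\leq_T G$.

Assume that no degree lies strictly between those of $D$ and $G$. Then for
every $j$ there is a $d$ with $G=\Phi_d^{D\oplus B_j}$. The idea is that only
$2c$ of the sets $B_j$ can compute $G$ with an index below any given bound,
and that this yields an injection forbidden by $\CS2$.

Let $B_{j,s}$ be the string of length $s+1$ with $B_{j,s}(x)=1$ iff
$F_s(x)=j+1$. A wrong value of $F_s$ affects at most two of these strings.
So by (ii),
\begin{equation}\label{eq:few}
   \text{for each $s$, at most $2c$ of the $B_{j,s}$ fail to be prefixes
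   of $B_j$.}
\end{equation}
Call a pair $(j,d)$ \emph{sound} iff $\Phi_d^{D\oplus B_j}$, which may be
partial, nowhere disagrees with $G$. This is a $\Pi_1$ property relative
to~$A$. For numbers $\theta$ and $x$, let $Y(\theta,x)$ be the set of all
$j<\theta$ for which there is a $d<\theta$ such that $(j,d)$ is sound and
$\Phi_d^{D\oplus B_j}$ has length at least $x$. The sets $Y(\theta,x)$ are
$M$-finite and can be read off recursively from initial segments of $A'$.

\begin{clm}
For every $\theta$ there is an $x$ with $|Y(\theta,x)|\leq 2c$.
\end{clm}

\begin{proof}
Suppose that this fails for $\theta$. The set $Z$ of sound pairs with
$j,d<\theta$ is $M$-finite and can be used as a parameter. Given $x$, search
with oracle $D$ for a stage $s$, a string $\tau$ of length $x$, and $2c+1$
pairs $(j,d)\in Z$ with distinct first components, each satisfying
\[
   \tau\subseteq\Phi_d\bigl(D\res(s+1)\oplus B_{j,s}\bigr).
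\]
The search ends. Indeed, $2c+1$ members of $Y(\theta,x)$ give computations of
$G\res x$ whose uses have a common bound, and by (i) the approximations are
eventually correct up to that bound.

Whenever the search ends, \eqref{eq:few} shows that one of the $2c+1$ strings
$B_{j,s}$ is a prefix of $B_j$. By soundness, $\tau=G\res x$. So $G\leq_T D$,
a contradiction.
\end{proof}

\noindent
Let $Y(\theta)=Y(\theta,x)$ for the least $x$ as in the claim. Then
$|Y(\theta)|\leq2c$. If $j<\theta$ and $G=\Phi_d^{D\oplus B_j}$ for some
$d<\theta$, then $j\in Y(\theta)$. So each $j$ is in $Y(\theta)$ for all large
$\theta$. The relation $Y=Y(\theta)$ holds iff some initial segment of $A'$
verifies it, so it is $\Sigma_2$ by Proposition~\ref{pr:settle}.

Now let $R(j,n,m)$ say that $n<b$, that $x_n$ exists, and that $j$ is the
$m$-th element of $Y(x_n)$, counting from $0$. This relation is $\Sigma_2$.
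As the $x_n$ are unbounded, each $j\in M$ is related to some pair $(n,m)$ with
$n<b$ and $m<2c$. Each pair is related to at most one $j$.

Write $R(j,n,m)$ as $\exists u\,\pi(j,n,m,u)$ with $\pi$ a $\Pi_1$ formula.
Map $j$ to $\langle n,m\rangle$, where $\langle n,m,u\rangle$ is least with
$\pi(j,n,m,u)$. This is a $\Sigma_2$ injection of $M$ into a bounded set,
contrary to $\CS2$.
\end{proof}

\section{Minimal degrees and permitting}\label{se:yates}

\noindent
This section proves Yates's theorem from $\IS2$. The construction is a version
of his permitting argument \cite{Ya70,Ep75} on a tree of strategies. It is
arranged so that $\IS2$ is used only for the existence of the true path, which
makes it applicable in Section~\ref{se:base} as well. The first step is a
standard finite injury argument, valid in any model of $\IS1$.

\begin{prop}\label{pr:low}
Every nonrecursive r.e.\ set $E$ computes a nonrecursive hyperregular
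r.e.\ set $C$.
\end{prop}

\begin{proof}
At stage $s+1$, look for an $i\leq s$ with $W_{i,s}\cap C_s=\emptyset$ and a
$y\in W_{i,s}$ such that $y>2i$, $y$ is at least the current use of every
$z<i$, and some number $\leq y$ enters $E$ at this stage. For the least such
$i$, enumerate such a $y$ into $C$.

By permitting, $C\leq_T E$. Each $i$ acts at most once, so $z$ is injured at
most $z+1$ times and $C$ is hyperregular by Proposition~\ref{pr:settle}.
The complement of $C$ is unbounded; assume that it is $W_i$. From some stage
$s_0\geq i$ on, no $i'\leq i$ acts and the uses of all $z<i$ are bounded by
some $u$. If $s\geq s_0$ and $W_{i,s}$ contains a $y>\max\{x,u,2i\}$, then
$E\res x=E_s\res x$. So $E$ is recursive, a contradiction.
\end{proof}

\begin{thm}\label{th:yates}
Suppose that $M$ satisfies $\IS2$, or that every element of $M$ is
$\Sigma_2$-definable without parameters. Then every nonrecursive r.e.\ set
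computes a set of minimal degree.
\end{thm}

\begin{proof}
By Proposition~\ref{pr:low} one may assume that the given set $C$ is
hyperregular. In the first case call every $n\in M$ \emph{small}; in the
second, call only the standard numbers small. There is a recursive function
$p$ such that every $e\in M$ is $\lim_s p(n,s)$ for some small $n$. In the
first case take $p(n,s)=n$. In the second, let $p(n,s)$ be the first component
of the least pair $\langle e,y\rangle\leq s$ at which the $n$-th $\Pi_1$
formula has not been refuted by stage $s$, or $0$ if there is none.

The construction produces strings $g_s$ of length $s$ with limit $G$.
Write $\varphi_{e,s}=\Phi_e(0^s)$. An \emph{$e$-splitting tree} is a set of
strings with a least element, its root, in which every node is either a leaf
or has exactly two immediate successors $u,v$, with $\Phi_e(u)$ and
$\Phi_e(v)$ incompatible. Any two incompatible nodes of such a tree have
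incompatible images under $\Phi_e$.

\medskip\noindent
{\bf Strategies.}
A \emph{worker} is a string of odd length. A string $\beta$ is to the left of
$\alpha$ iff $\eta0\subseteq\beta$ and $\eta1\subseteq\alpha$ for some $\eta$.
It has higher priority than $\alpha$ iff it is to the left of $\alpha$ or is a
proper prefix of $\alpha$. For workers, write $\gamma\lhd\alpha$ iff
$\gamma0\subseteq\alpha$.

A worker is active or inactive, and to \emph{initialise} it is to make it
inactive. An active worker $\alpha$ has an index $e_\alpha$ and an $M$-finite
$e_\alpha$-splitting tree $S_\alpha$ with root $\rho_\alpha$. It is marked
either \emph{free} or \emph{done}. Its \emph{ambient tree} $U_\alpha$ is
$S_\gamma$ for the longest $\gamma\lhd\alpha$. If there is no such $\gamma$,
then $U_\alpha$ consists of all strings no longer than the current
approximation $g$. The following will hold for every active $\alpha$.
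\begin{enumerate}
\item[(I1)] All workers which are prefixes of $\alpha$ are active, and
  $S_\alpha\subseteq U_\alpha$. Hence $S_\alpha\subseteq S_\gamma$ whenever
  $\gamma\lhd\alpha$.
\item[(I2)] The current $g$ extends a leaf of $S_\alpha$.
\item[(I3)] If $\beta$ is active, has higher priority than $\alpha$, and
  $\beta\lhd\alpha$ fails, then $\rho_\alpha$ extends a leaf of $S_\beta$.
\end{enumerate}

\medskip\noindent
{\bf Construction.}
At first $g_0$ is empty and all workers are inactive. Stage $s+1$ has two
steps.

\emph{Step 1.} Suppose that some number enters $C$ at this stage, and let $y$
be the least such. An active free worker $\alpha$ \emph{can jump} to
$v\in U_\alpha$ iff $v\supseteq\rho_\alpha$, $|v|\geq y$, $v\res y=g_s\res y$
and $v$ is incompatible with $\varphi_{e_\alpha,s}$.

If some worker can jump, then the one of highest priority, say $\alpha$, jumps
to such a $v$. It sets $\rho_\alpha=v$ and $S_\alpha=\{v\}$ and is marked
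done. All workers of lower priority are initialised. Now extend $v$ in turn to
a leaf of each $S_\gamma$ with $\gamma\lhd\alpha$, from the longest $\gamma$
to the shortest; this is possible by (I1). Pad the result with zeros to length
$s+1$ and call it $g_{s+1}$. If no worker jumps, let $g_{s+1}=g_s0$.

\emph{Step 2.} The prefixes of a string of length $2s+2$ are \emph{visited} in
order, beginning with the empty one. When a string is visited, all workers to
its right are initialised. The bit following a visited proper prefix is chosen
as follows.
\begin{itemize}
\item After a string $\eta$ of length $2n$, the bit is $0$ iff $\eta$ has been
  visited before, most recently at stage $t$, and $p(n,t)\neq p(n,s+1)$.
\item Let $\alpha$ be a worker of length $2n+1$. If it is inactive, it becomes
  active and free. It then takes $e_\alpha=p(n,s+1)$ and
  $S_\alpha=\{\rho_\alpha\}$, where $\rho_\alpha$ is the longest prefix of
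  $g_{s+1}$ in $U_\alpha$.

  In either case, let $\tau$ be the leaf of $S_\alpha$ which $g_{s+1}$ extends.
  Suppose that there are $u,v\in U_\alpha$ extending $\tau$ such that
  $u\subseteq g_{s+1}$ and $\Phi_{e_\alpha}(u)$ is incompatible with
  $\Phi_{e_\alpha}(v)$. Then one such pair is added to $S_\alpha$, and the next
  bit is $0$. Otherwise the next bit is $1$.
\end{itemize}

\medskip\noindent
{\bf Verification.}

\begin{clm}
The construction preserves \textup{(I1)--(I3)}.
\end{clm}

\begin{proof}
Whenever a worker is initialised or jumps, its proper extensions are
initialised. Otherwise its tree only grows, and only inside its ambient tree.
This gives (I1).

Suppose that $\alpha$ jumps. Then (I2) holds for $\alpha$ and for each
$\gamma\lhd\alpha$ by the choice of $g_{s+1}$. It holds for the other
remaining workers by (I3), as $g_{s+1}$ extends the old root of $\alpha$.
The new root extends the old one, so (I3) is kept.

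Suppose that $S_\beta$ grows. Then $g$ extends the new leaf $u$. The visit to
$\beta0$ initialises every worker $\alpha$ of lower priority for which
$\beta\lhd\alpha$ fails. So (I2) and (I3) are kept.

Finally, suppose that $\alpha$ becomes active. At that moment no worker of
lower priority is active. Let $\beta$ be as in (I3), and let $\gamma$ be the
longest worker with $\gamma\lhd\alpha$. If $\gamma$ does not exist or
$\gamma\lhd\beta$, then $S_\beta\subseteq U_\alpha$. In this case the leaf of
$S_\beta$ along $g$ is a prefix of $\rho_\alpha$. Otherwise $\beta$ has higher
priority than $\gamma$ and $\beta\lhd\gamma$ fails. Then $\rho_\gamma$ extends
a leaf of $S_\beta$, and so does $\rho_\alpha\supseteq\rho_\gamma$.
\end{proof}

\noindent
If $x\leq s$ and $C_{s+1}\res x=C_s\res x$, then $g_{s+1}\res x=g_s\res x$.
So the limit $G$ exists and $G\leq_T C$. In particular, $G$ is hyperregular.

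Call a string \emph{true} iff it is visited at unboundedly many stages and,
after some stage, no string to its left is visited. Prefixes of true strings
are true.

\begin{clm}\label{cl:true}
For every $e$ there are a true worker $\alpha$ and a stage $s^*$ with the
following property. From $s^*$ on, $\alpha$ is active with index $e$ and is
never initialised, and neither $\alpha$ nor any worker of higher priority
jumps.
\end{clm}

\begin{proof}
Let $n$ be small with $\lim_s p(n,s)=e$. Let $\alpha$ be the leftmost string of
length $2n+1$ that is visited unboundedly often. Under $\IS2$, it exists and is
true by $\BS2$ and the least number principle for $\Pi_2$ formulas. For
standard $n$ the same holds because there are only finitely many strings of
this length.

Suppose that nothing to the left of $\alpha$ is visited after stage $s_0$.
Only $M$-finitely many workers to the left of $\alpha$ are active at $s_0$.
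Each of them jumps at most once afterwards, since it becomes free again only
by a visit. So after some stage $s_1\geq s_0$ none of them jumps.

After $s_1$, a worker $\beta\subseteq\alpha$ is initialised only when a shorter
such worker jumps. List these workers by length and record which are active and
done. The resulting binary vector increases lexicographically with each of
their jumps and changes at no other time. So they jump at most $2^{n+1}$ times,
and there is a last jump. Let $s^*$ be a later stage at which $\alpha$ is
visited.

Let $\eta=\alpha\res 2n$. As $p(n,s)$ converges, $\eta0$ is visited only
boundedly often, so $\alpha=\eta1$. If $p(n,s)$ differed from $e_\alpha$ at a
visit to $\eta$ after $s^*$, then $\eta0$ would have been visited, and $\alpha$
initialised, since $\alpha$ last became active. Hence $e_\alpha=e$.
\end{proof}

\noindent
Fix $e$, $\alpha$ and $s^*$ as in Claim~\ref{cl:true}. For each worker
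$\beta\subseteq\alpha$, the symbols $S_\beta$ and $U_\beta$ now denote the
unions of these trees over the stages from $s^*$ on. They are r.e.\ sets, and
$\rho_\beta\subseteq G$ by (I2).

\begin{clm}\label{cl:grow}
Let $\beta\subseteq\alpha$ be a worker whose tree grows at unboundedly many
stages. Then $S_\beta$ contains arbitrarily long prefixes of $G$, and each
prefix of $G$ in $S_\beta$ has two successors.
\end{clm}

\begin{proof}
Let $\tau\in S_\beta$ be a prefix of $G$. For all large $s$, $g_s$ extends
$\tau$. The tree grows only at the leaf along $g_s$, so $\tau$ cannot remain a
leaf. Let $u,v$ be its successors. By (I2), $g_s$ extends $u$ or $v$ for all
large $s$, and hence so does $G$. Thus $S_\beta$ contains no longest prefix of
$G$. If the lengths of these prefixes were bounded, there would be a longest
one by $\IS1$, as $G$ is regular.
\end{proof}

\noindent
If $\gamma\lhd\alpha$, then $\gamma0$ is visited unboundedly often, so
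Claim~\ref{cl:grow} applies to $\gamma$. Whether or not there is such a
$\gamma$, it follows that
\begin{equation}\label{eq:ambient}
\begin{gathered}
   \text{$U_\alpha$ contains arbitrarily long prefixes of $G$, and each of them}\\
   \text{has an extension in $U_\alpha$ which is incompatible with $G$.}
\end{gathered}
\end{equation}

\begin{clm}
$G\neq\Phi_e^\emptyset$.
\end{clm}

\begin{proof}
Assume that $G=\Phi_e^\emptyset$. If $\alpha$ were done at stage $s^*$, then
$\rho_\alpha$ would be incompatible with $G$. So $\alpha$ is free forever.

Given $x$, search for a stage $s\geq s^*$ and a $v\supseteq\rho_\alpha$ which
is in $U_\alpha$ at stage $s$, such that $|v|\geq x$, $v\res x=g_s\res x$ and
$v$ is incompatible with $\varphi_{e,s}$. The search ends by
\eqref{eq:ambient}. Suppose that $C\res x$ changes after stage $s$, for the
first time at stage $t+1$. Then $g_t\res x=g_s\res x$, so $\alpha$ can jump to
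$v$ at stage $t+1$. This contradicts the choice of $s^*$. Hence
$C\res x=C_s\res x$, and $C$ is recursive, a contradiction.
\end{proof}

\begin{clm}
If $B=\Phi_e^G$ is total, then $B$ is recursive or $G\leq_T B$.
\end{clm}

\begin{proof}
Suppose first that $S_\alpha$ grows at unboundedly many stages. If
$\tau\in S_\alpha$ is not a prefix of $G$, then by Claim~\ref{cl:grow} it is
incompatible with some prefix of $G$ in $S_\alpha$. So $\Phi_e(\tau)$ is not a
prefix of $B$. Thus the $\tau\in S_\alpha$ with $\Phi_e(\tau)\subseteq B$ are
exactly the prefixes of $G$ in $S_\alpha$. They are arbitrarily long, so
$G\leq_T B$.

Otherwise $S_\alpha$ is $M$-finite, and by (I2), $G$ extends one of its leaves
$\tau$. Suppose that some $v\in U_\alpha$ extends $\tau$ and $\Phi_e(v)$ is
incompatible with $B$. By \eqref{eq:ambient} there is a $u\in U_\alpha$ with
$\tau\subseteq u\subseteq G$ such that $\Phi_e(u)$ is incompatible with
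$\Phi_e(v)$. At any sufficiently late visit to $\alpha$, the tree $S_\alpha$
would then grow. So $\Phi_e(v)\subseteq B$ for all $v\in U_\alpha$ extending
$\tau$. These images are arbitrarily long by \eqref{eq:ambient}, and therefore
$B$ is recursive.
\end{proof}

\noindent
As $e$ was arbitrary and $G$ is hyperregular, $G$ is nonrecursive and has
minimal degree. This proves Theorem~\ref{th:yates}.
\end{proof}

\noindent
Theorem~\ref{th:main} now follows. Theorem~\ref{th:yates} shows that (a)
implies (b). No set of minimal degree lies in a dense cone, so (b) implies (c).
Theorem~\ref{th:dense} shows that (c) implies (a).

\section{Minimal degrees without $\Sigma_2$ collection}\label{se:base}

\noindent
The cardinality scheme was used only in the last step of the proof of
Theorem~\ref{th:dense}. The next result shows that this use is essential.

\begin{thm}
There is a model of $\IS1+\neg\BS2$ in which every nonrecursive r.e.\ set
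computes a set of minimal degree.
\end{thm}

\begin{proof}
Let $N$ be a model of Peano arithmetic with a nonstandard element that is
$\Sigma_2$-definable without parameters. Let $M$ consist of all elements of $N$
definable in this way. Paris and Kirby \cite{PK78} showed that $M$ is a
$\Sigma_2$-elementary substructure of $N$ and satisfies $\IS1+\neg\BS2$; see
also \cite[Chapter IV]{HP93}. By elementarity, every element of $M$ is
$\Sigma_2$-definable in $M$ without parameters. So Theorem~\ref{th:yates}
applies.
\end{proof}

\noindent
Thus Yates's theorem holds in all models of $\IS2$ and in some models of
$\IS1+\neg\CS2$. It fails in all models of $\IS1+\CS2+\neg\IS2$. This leaves
the following question.

\begin{oprob}
Does Yates's theorem hold in every model of $\IS1+\neg\CS2$?
\end{oprob}

\end{document}
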